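\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Hydrodynamics in Sinai-type environments]{A short proof of the hydrodynamic limit in Sinai-type random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

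\begin{abstract}
We give a short, self-contained proof of the quenched hydrodynamic limit, due to Landim, Pacheco, Sethuraman and Xue, for a zero-range process in a regularized Sinai-type random environment on the one dimensional torus. In place of the $1$-block and $2$-block estimates we use one integration by parts. It shows that the histogram of the occupation numbers in a small macroscopic window nearly satisfies detailed balance. No spectral gap, equivalence of ensembles, or analysis of the inhomogeneous invariant measure is needed.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the `quenched' hydrodynamic limit found by Landim, Pacheco, Sethuraman and Xue \cite{LPSX} for zero-range particles in a Sinai-type random environment. The theorem is theirs, and we prove it under their hypotheses. Our main contribution is a direct way to obtain local equilibrium.

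\medskip
{\it Sinai-type environments.} Sinai's walk \cite{Sinai} is a recurrent nearest neighbor walk whose biases at different sites are i.i.d. Its continuum counterpart is the Brox diffusion \cite{Brox}, which Seignourel \cite{Seignourel} obtained as a diffusive limit by scaling the biases by $N^{-1/2}$. In \cite{LPSX}, the scaled biases are averaged over about $2\e N$ sites, and a particle leaves a site holding $n$ particles at rate $g(n)$. The mass density is shown to converge to the solution of
\begin{equation}\label{intro_pde}
\partial_t\rho=\tfrac12\partial_{xx}\Phi(\rho)-2\partial_x\big(W'_\e\,\Phi(\rho)\big),
\qquad W'_\e(x)=\frac{W_{x+\e}-W_{x-\e}}{2\e},
\end{equation}
where $W$ is a Brownian path and $\Phi(\rho)$ is the equilibrium mean of $g$ at density $\rho$. The limit $\e\downarrow0$ is treated in \cite{FHSX}, and the motion of a tagged particle in \cite{HLS}.

\medskip
{\it Replacement estimates.} The main difficulty is to replace a spatial average of $g$ by $\Phi$ of the averaged density. The entropy method of Guo, Papanicolaou and Varadhan \cite{GPV}, \cite[Chapter 5]{KL} does so in two stages. A $1$-block estimate, based on the equivalence of ensembles, handles large microscopic boxes, and a $2$-block estimate passes to small macroscopic ones. The proof in \cite{LPSX} uses local versions of both. These rely on bounds for the inhomogeneous invariant measure, the spectral gap of \cite{LSV}, and the Feynman--Kac formula.

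Since the asymmetry is weak, one could instead compare with the homogeneous process, as in large deviation theory \cite{BKL}. This shortens the argument, but the two block estimates and the equivalence of ensembles remain inside the homogeneous replacement lemma. Marahrens, Menegaki and Mouhot \cite{MMM} avoid block estimates and obtain rates of convergence. Their theorem assumes a symmetric process, a nondecreasing $g$, and a smooth positive initial profile, none of which is available here.

\medskip
{\it Summary of the argument.} Let $p_n$ be the fraction of sites holding $n$ particles in a window of $\theta N$ sites, and set
\begin{equation}\label{J}
J_{ij}(p)=g(i+1)\,p_{i+1}\,p_j-g(j+1)\,p_i\,p_{j+1},\qquad i,j\ge0.
\end{equation}
The first term is the rate at which particles would pass from sites holding $i+1$ to sites holding $j$, if all sites in the window were neighbors. The second is the rate of the reverse move. One integration by parts bounds the mean of $J_{ij}^2$ in terms of the Dirichlet form (Lemma \ref{lem:balance}). On the other hand, if every $J_{ij}(p)$ vanishes, then $p$ is an equilibrium marginal, and so $\sum_n g(n)p_n=\Phi(\sum_n np_n)$. This gives the replacement at the macroscopic scale in one stage.

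We also change the order of the remaining steps. Uniqueness for \eqref{intro_pde} is proved among all nonnegative integrable solutions, with no energy estimate. The limit is then known to be deterministic, and the energy estimate reduces to the triangle inequality.

Several ingredients are borrowed. The currents \eqref{J} are those of the mean-field zero-range, or exchange-driven growth, equation \cite{GJ}, \cite{Sch}, and the histogram is a basic tool for the process on the complete graph \cite{HS}. The integration by parts \eqref{ibp} is the standard zero-range form of the Chen--Stein identity \cite{Chen}. The entropy production bound and the compactness scheme come from \cite{GPV}, \cite{KL}, and the use of a homogeneous reference measure is customary for weakly asymmetric systems. For exclusion models, products of occupation variables can be averaged one factor at a time without the equivalence of ensembles (see, e.g., \cite{CPG}), which is related in spirit to Lemma \ref{lem:balance}. The uniqueness proof is an $H^{-1}$ argument, as in \cite{BC}, \cite[Appendix 2]{KL} and \cite{LPSX}, and its first step is akin to the $L^2$ estimate of \cite{PS}. We are not aware of an earlier proof of the replacement lemma through the currents \eqref{J}.

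\section{Model description}

Write $\T_N=\Z/N\Z$, $\T=\R/\Z$ and $\N_0=\{0,1,\dots\}$. Take i.i.d.\ centered variables $r_j$ with variance $\sigma^2\in(0,\infty)$. Let $W^N$ be copies of the linear interpolations of $k/N\mapsto(\sigma\sqrt N)^{-1}\sum_{j=1}^k r_j$, coupled so that they converge uniformly on $[0,1]$, almost surely, to a Brownian motion $W$. We fix a realization for which this convergence holds, and extend $W^N$ and $W$ to $\R$ with $1$-periodic increments. For a fixed $0<\e<1$, put
\[
\alpha^N_k=\frac{N}{2\e N+1}\Big(W^N_{(k+\lfloor\e N\rfloor)/N}-W^N_{(k-\lfloor\e N\rfloor)/N}\Big),
\qquad \alpha=W'_\e .
\]
In the notation of \cite{LPSX}, $\alpha_k^N=\sqrt N q_k^N$. Uniform convergence and the continuity of $W$ give
\begin{equation}\label{env}
\alpha\in C(\T),\qquad \lim_{N\to\infty}\max_{k\in\T_N}\big|\alpha^N_k-\alpha(k/N)\big|=0 .
\end{equation}
Nothing else about the environment will be used, so any array satisfying \eqref{env} is allowed, as in \cite{HLS}. Let $a=\sup_{N,k}|\alpha_k^N|<\infty$, and take $N>2a$ throughout.

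Configurations are elements $\eta$ of $\N_0^{\T_N}$, and $e_k$ is the configuration with a single particle, at $k$. The process $\eta_t$ has generator $N^2L$, where
\[
LF(\eta)=\sum_{k\in\T_N}\sum_{\pm}g(\eta(k))\Big(\frac12\pm\frac{\alpha^N_k}{N}\Big)\big(F(\eta-e_k+e_{k\pm1})-F(\eta)\big).
\]
The rate satisfies $g(0)=0$ and, for some constants $0<g_*\le g^*<\infty$,
\begin{equation}\label{g}
|g(n+1)-g(n)|\le g^*,\qquad g(n)\ge g_*n,\qquad n\in\N_0 .
\end{equation}
In particular $g(n)\le g^*n$. The hypotheses in \cite{LPSX} are that $g$ is Lipschitz, is positive for $n\ge1$, and satisfies $g(n)-g(j)\ge c_1>0$ whenever $n\ge j+k_0$. They imply \eqref{g}, because $g(n)\ge c_1\lfloor n/k_0\rfloor$.

\subsection{Invariant and reference measures}
Let $g(n)!=g(1)\cdots g(n)$ and $g(0)!=1$. For $\phi\ge0$, define the law
\[
\cP_\phi(n)=\frac{1}{Z(\phi)}\frac{\phi^n}{g(n)!},\qquad Z(\phi)=\sum_{n\ge0}\frac{\phi^n}{g(n)!}\in[1,\infty),
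\]
and let $R(\phi)$ be its mean. If $X$ has law $\cP_\phi$, a shift of the summation index gives
\begin{equation}\label{ibp1}
E[g(X)F(X)]=\phi\,E[F(X+1)] .
\end{equation}

\begin{Lem}\label{lem:Phi}
The map $R$ is a bijection of $[0,\infty)$. Its inverse $\Phi$ is increasing and $g^*$-Lipschitz, and $g_*\rho\le\Phi(\rho)\le g^*\rho$.
\end{Lem}

\begin{proof}
By \eqref{ibp1}, $E[g(X)]=\phi$ and ${\rm Cov}(g(X),X)=\phi$. With $X'$ an independent copy of $X$,
\[
\phi=\tfrac12E\big[(g(X)-g(X'))(X-X')\big]\le g^*\,{\rm Var}(X)=g^*\phi R'(\phi).
\]
Thus $R'\ge1/g^*$, while $R(0)=0$. The last claim follows by averaging $g_*X\le g(X)\le g^*X$.
\end{proof}

Let $(\phi_{k,N})_{k\in\T_N}$ be the stationary measure of the irreducible walk with transition probabilities $\frac12\pm\alpha_k^N/N$, scaled so that its largest entry is $1$. The invariant measure used in \cite{LPSX} is $\cR_N=\bigotimes_k\cP_{\phi_{k,N}}$. It enters only through the hypothesis on the initial law, and all we need is $0<\phi_{k,N}\le1$.

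Our computations use the homogeneous measure $\nu=\cP_1^{\otimes\T_N}$. By \eqref{ibp1}, whenever $F\geq 0$ or either side converges absolutely,
\begin{equation}\label{ibp}
E_\nu\big[g(\eta(k))F(\eta)\big]=E_\nu\big[F(\eta+e_k)\big].
\end{equation}

\section{Results}

Let $\pi^N_t=N^{-1}\sum_k\eta_t(k)\delta_{k/N}$ be the empirical measure. We write $\la G,\cdot\ra$ for the integral over $\T$ of $G$ against a measure or a function, and $\rho_t=\rho(t,\cdot)$. Fix any $T>0$.

\subsection{Initial measures}
Let $\rho_0\in L^1(\T)$ be nonnegative, with mass $m=\la1,\rho_0\ra$. Denote by $\P_N$ and $\E_N$ the law and the expectation of the process started from $\mu^N$.

\begin{Cond}\label{cond}
The initial laws $\mu^N$ have the following properties.
\begin{enumerate}
\item[(a)] For each $G\in C(\T)$, $\la G,\pi_0^N\ra\to\la G,\rho_0\ra$ in probability.
\item[(b)] The relative entropy satisfies $H(\mu^N|\cR_N)\le C_0N$ for some constant $C_0$.
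\end{enumerate}
\end{Cond}

Below, $C$ denotes constants that may depend on $g,a,C_0,T$, but not on $N$.

\subsection{Main result}
Set $\cA G=\frac12\partial_{xx}G+2\alpha\,\partial_xG$. The notion of solution is that of \cite{LPSX}.

\begin{Def}\label{def}
A measurable $\rho:[0,T]\times\T\to[0,\infty)$ is a weak solution of
\begin{equation}\label{pde}
\partial_t\rho=\tfrac12\partial_{xx}\Phi(\rho)-2\partial_x\big(\alpha\,\Phi(\rho)\big),\qquad\rho(0,\cdot)=\rho_0,
\end{equation}
if the following hold.
\begin{enumerate}
\item $\la1,\rho_t\ra=m$ for all $t$.
\item $t\mapsto\la G,\rho_t\ra$ is continuous for each $G\in C(\T)$.
\item There is a function $\partial_x\Phi(\rho)\in L^1([0,T]\times\T)$ such that, for all $G\in C^{0,1}([0,T]\times\T)$,
\[
\int_0^T\la\partial_xG_t,\Phi(\rho_t)\ra\,dt=-\int_0^T\la G_t,\partial_x\Phi(\rho_t)\ra\,dt .
\]
\item For all $G\in C_c^\infty([0,T)\times\T)$,
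\[
\la G_0,\rho_0\ra+\int_0^T\big\{\la\partial_tG_t,\rho_t\ra+\la\cA G_t,\Phi(\rho_t)\ra\big\}\,dt=0 .
\]
\end{enumerate}
\end{Def}

For nonnegative $\rho\in L^1([0,T]\times\T)$, item (4) is equivalent to asking that, for each $G\in C^\infty(\T)$,
\begin{equation}\label{integrated}
\la G,\rho_t\ra=\la G,\rho_0\ra+\int_0^t\la\cA G,\Phi(\rho_s)\ra\,ds\quad\text{for a.e. }t .
\end{equation}
Indeed, \eqref{integrated} is item (4) for test functions of product form, and a general test function is approximated by the partial sums of its Fourier series in $x$.

\begin{Thm}\label{thm}
Assume \eqref{env}, \eqref{g} and Condition \ref{cond}. Then \eqref{pde} has a unique weak solution $\rho$, and for all $G\in C(\T)$ and $\delta>0$,
\[
\lim_{N\to\infty}\P_N\Big[\sup_{0\le t\le T}\big|\la G,\pi_t^N\ra-\la G,\rho_t\ra\big|>\delta\Big]=0 .
\]
\end{Thm}

Since $T$ is arbitrary, the case $\alpha=W'_\e$ contains the main theorem of \cite{LPSX}.

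\section{Stochastic differentials and martingales}\label{sec:mart}

We work with step functions. Let $I_k=((k-1)/N,k/N]$, and set $\rho^N_t(x)=\eta_t(k)$ for $x\in I_k$. The mass $m_N=\la1,\rho^N_t\ra$ does not depend on $t$. If $\omega_G$ is the modulus of continuity of $G$, then
\begin{equation}\label{step}
\big|\la G,\pi^N_t\ra-\la G,\rho^N_t\ra\big|\le\omega_G(1/N)\,m_N .
\end{equation}

Let $G\in C^\infty(\T)$. A jump from $k$ to $k\pm1$ changes $\la G,\rho^N_t\ra$ by $\int_{I_k}\{G(x\pm\frac1N)-G(x)\}dx$. Hence
\begin{equation}\label{mart}
\la G,\rho^N_t\ra=\la G,\rho^N_0\ra+\int_0^t\la\cA_NG,g(\rho^N_s)\ra\,ds+M_t^{N,G},
\end{equation}
where $M^{N,G}$ is a martingale and
\[
\cA_NG(x)=N^2\sum_\pm\Big(\frac12\pm\frac{\alpha_k^N}{N}\Big)\big\{G(x\pm\tfrac1N)-G(x)\big\},\qquad x\in I_k .
\]
By \eqref{env} and Taylor's formula, $\cA_NG\to\cA G$ uniformly. The jumps have size at most $\|G'\|_\infty N^{-2}$ and total rate at most $g^*N^3m_N$. Doob's inequality gives
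\begin{equation}\label{doob}
\E_N\sup_{t\le T}\big(M_t^{N,G}\big)^2\le4Tg^*\|G'\|_\infty^2\,\frac{\E_N[m_N]}{N}.
\end{equation}
This tends to $0$, since $\E_N[m_N]\le C$ by Lemma \ref{lem:entropy}.

\section{Proof outline}\label{sec:proof}

This section gives the complete deduction of Theorem \ref{thm} from the statements proved in Sections \ref{sec:repl}--\ref{sec:unique}. The central one concerns the window averages $A_\theta u(x)=\theta^{-1}\int_x^{x+\theta}u(y)\,dy$, for $0<\theta<1/4$.

\begin{Lem}[Replacement]\label{lem:repl}
We have
\[
\lim_{\theta\to0}\limsup_{N\to\infty}\E_N\int_0^T\big\|A_\theta\, g(\rho_t^N)-\Phi(A_\theta\rho_t^N)\big\|_{L^1(\T)}\,dt=0 .
\]
\end{Lem}

{\it Step 1.} By Lemma \ref{lem:tight}, every subsequence has a further subsequence along which $t\mapsto\rho^N_t\,dx$ converges in law to a weakly continuous measure-valued path $\pi$. By Skorokhod's representation, we may realize this convergence almost surely, and it is then uniform in $t$. We write $\E$ for expectation on the common probability space. Condition \ref{cond}(a) and \eqref{step} give $\pi_0=\rho_0\,dx$, and every $\pi_t$ has mass $m$.

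Let $\rho_t$ be the density of the absolutely continuous part of $\pi_t$. Differentiation of measures provides a jointly measurable version. By Lemma \ref{lem:ac}, for each fixed $t$ we have $\pi_t=\rho_t\,dx$ almost surely.

\smallskip
{\it Step 2.} We claim that, for every $F\in C([0,T]\times\T)$,
\begin{equation}\label{flux}
\lim_{N\to\infty}\E\int_0^T\big|\la F_t,\,g(\rho_t^N)-\Phi(\rho_t)\ra\big|\,dt=0 .
\end{equation}
Since $\Phi$ is $g^*$-Lipschitz, the integrand is at most
\[
g^*\omega_F(\theta)\,m_N+\|F\|_\infty\Big\{\big\|A_\theta g(\rho^N_t)-\Phi(A_\theta\rho^N_t)\big\|_1
+g^*\|A_\theta\rho^N_t-A_\theta\rho_t\|_1+g^*\|A_\theta\rho_t-\rho_t\|_1\Big\}.
\]
Integrate, and let $N\to\infty$ and then $\theta\to0$. The first term disappears because $\E[m_N]\le C$, and the second by Lemma \ref{lem:repl}. For fixed $t$, almost surely $\pi_t$ has no atoms, so $A_\theta\rho^N_t\to A_\theta\rho_t$ pointwise and boundedly. The third norm therefore tends to $0$ almost surely. It is at most $m_N+m$, which is uniformly integrable by Lemma \ref{lem:entropy}, so its integral also tends to $0$. The last norm is at most $2m$ and tends to $0$ with $\theta$. This proves \eqref{flux}.

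\smallskip
{\it Step 3.} Pass to the limit in \eqref{mart}, using \eqref{doob} and \eqref{flux} with $F=\cA G$. For each $t$ and $G\in C^\infty(\T)$, almost surely,
\begin{equation}\label{limit}
\la G,\pi_t\ra=\la G,\rho_0\ra+\int_0^t\la\cA G,\Phi(\rho_s)\ra\,ds .
\end{equation}
Both sides are continuous in $t$, and in $G$ for the $C^2$ norm. So \eqref{limit} holds almost surely for all $t$ and $G$ at once. By Fubini's theorem, almost surely $\pi_t=\rho_t\,dx$ for a.e.\ $t$, and hence $\rho$ satisfies \eqref{integrated}.

\smallskip
{\it Step 4.} By Proposition \ref{prop:unique}, equation \eqref{integrated} determines $\rho$ up to a null set. Then \eqref{limit} shows that $\pi$ is deterministic and does not depend on the subsequence. In particular, $\pi_t=\rho_t\,dx$ for every $t$, with $\rho$ deterministic. This function satisfies items (1), (2) and (4) of Definition \ref{def}, and item (3) by Proposition \ref{prop:energy}. Any other weak solution agrees with it for a.e.\ $t$ by Proposition \ref{prop:unique}, and so for every $t$ by item (2).

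The whole sequence thus converges in law to a deterministic continuous path. It therefore converges in probability, uniformly in $t$, and \eqref{step} completes the proof of Theorem \ref{thm}. \qed

\section{Replacement estimate}\label{sec:repl}

\subsection{Relative entropy}
Let $\|\cdot\|_\nu$ be the norm of $L^2(\nu)$. For a probability density $f$ with respect to $\nu$, set
\[
h_k(\eta)=\sqrt{f(\eta+e_k)},\qquad D(f)=\sum_{k\in\T_N}\|h_{k+1}-h_k\|_\nu^2 .
\]
Let $f_t$ be the density of the law of $\eta_t$. For $f=f_t$, identity \eqref{ibp} gives
\begin{equation}\label{hnorm}
\|h_k\|_\nu^2=\E_N\big[g(\eta_t(k))\big].
\end{equation}
We control large occupation numbers with the convex function $V(r)=\frac r2\log(1+r)$, $r\geq0$, which satisfies $V(r)/r\to\infty$.

\begin{Lem}\label{lem:entropy}
We have
\[
N\int_0^TD(f_t)\,dt\le C,\qquad\sup_{t\le T}\E_N\int_\T V(\rho^N_t)\,dx\le C .
\]
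Moreover, the masses $m_N$ are uniformly integrable.
\end{Lem}

\begin{proof}
Let $H(t)=E_\nu[f_t\log f_t]\ge0$. Since $\phi_{k,N}\le1$ and $Z\ge1$, we have $d\cR_N/d\nu\le Z(1)^N$. So Condition \ref{cond}(b) gives $H(0)\le CN$. Next, $E_{\cP_1}[e^V]\le\sum_n(1+n)^{n/2}/(g_*^nn!)<\infty$. The entropy inequality $E_\nu[fF]\le E_\nu[f\log f]+\log E_\nu[e^F]$, with $F=\sum_kV(\eta(k))$, yields
\begin{equation}\label{Vbound}
\E_N\int_\T V(\rho^N_t)\,dx\le\frac{H(t)}{N}+C .
\end{equation}
Taking $t=0$ and using Jensen's inequality, we get $\E_N[V(m_N)]\le C$. This is the uniform integrability.

Suppose for the moment that the number of particles is fixed. The chain is then finite and irreducible, so $f_t>0$ on its state space for $t>0$, and $H'(t)=N^2E_\nu[f_tL\log f_t]$. By \eqref{ibp} and the inequality $u^2\log(v^2/u^2)\le2u(v-u)$,
\begin{align*}
H'(t)&\le N^2\sum_k\sum_\pm\Big(1\pm\frac{2\alpha^N_k}{N}\Big)E_\nu\big[h_k(h_{k\pm1}-h_k)\big]\\
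&=-N^2D(f_t)+2N\sum_kE_\nu\big[(\alpha^N_kh_k+\alpha^N_{k+1}h_{k+1})(h_{k+1}-h_k)\big]\\
&\le-\frac{N^2}{2}D(f_t)+8a^2\sum_k\|h_k\|_\nu^2 .
\end{align*}
In general, apply this computation to the restriction of $f_t$ to configurations with $n$ particles, which solves the same forward equation. Integrate in time and sum over $n$; all three quantities in the inequality are additive over these restrictions. By \eqref{hnorm}, $\sum_k\|h_k\|_\nu^2\le g^*N\E_N[m_N]\le CN$. Therefore, for $t\le T$,
\[
H(t)+\frac{N^2}{2}\int_0^tD(f_s)\,ds\le CN .
\]
Together with \eqref{Vbound}, this proves the lemma.
\end{proof}

\subsection{Detailed balance for the histogram}
Fix $x\in\T$ and $N\ge1/\theta$. Give site $k$ the weight $w_k=\theta^{-1}|I_k\cap(x,x+\theta)|$. The weights sum to $1$, and each is at most $1/(\theta N)$. Two sites of positive weight are at most $\theta N+1\le2\theta N$ steps apart. The histogram of $\eta$ in the window is the probability vector
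\[
p_n(\eta)=\sum_kw_k\id\{\eta(k)=n\},\qquad n\in\N_0 .
\]
Recall $J_{ij}$ from \eqref{J}.

\begin{Lem}\label{lem:balance}
Let $i,j\in\N_0$ and $\gamma=g(i+1)+g(j+1)$. For every probability density $f$ with respect to $\nu$,
\[
E_\nu\big[f\,J_{ij}(p)^2\big]\le\frac{3\gamma^2}{\theta N}+2\gamma^{3/2}\sqrt{\theta N\,D(f)} .
\]
\end{Lem}

\begin{proof}
Write $J(\eta)=J_{ij}(p(\eta))$ and $\kappa=1/(\theta N)$. Adding a particle changes each $p_n$ by at most $\kappa$, so
\begin{equation}\label{Jlip}
|J|\le\gamma,\qquad|J(\eta+e_k)-J(\eta)|\le2\gamma\kappa .
\end{equation}
Expanding the products in \eqref{J} gives $J=\sum_{k,l}w_kw_l\,(S_{kl}-S'_{kl})$, where
\[
S_{kl}=g(i+1)\id\{\eta(k)=i+1,\ \eta(l)=j\},\qquad
S'_{kl}=g(j+1)\id\{\eta(k)=i,\ \eta(l)=j+1\}.
\]
The terms with $k=l$ total at most $\gamma\kappa$ in absolute value. For $k\ne l$, let $\chi=\chi_{kl}$ be the indicator of $\{\eta(k)=i,\ \eta(l)=j\}$. By \eqref{ibp}, for bounded $F$,
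\[
E_\nu[fFS_{kl}]=E_\nu\big[\chi\,F(\eta+e_k)\,h_k^2\big],\qquad
E_\nu[fFS'_{kl}]=E_\nu\big[\chi\,F(\eta+e_l)\,h_l^2\big].
\]
The same indicator appears in both formulas. The choice $F=1$ shows that
\begin{equation}\label{chi}
E_\nu\big[\chi\,(h_k^2+h_l^2)\big]\le\gamma .
\end{equation}
Now choose $F=J$. By \eqref{Jlip}, \eqref{chi} and the Schwarz inequality,
\begin{align*}
E_\nu\big[fJ\,(S_{kl}-S'_{kl})\big]
&\le2\gamma^2\kappa+E_\nu\big[\chi\,J\,(h_k+h_l)(h_k-h_l)\big]\\
&\le2\gamma^2\kappa+\gamma\sqrt{2\gamma}\,\|h_k-h_l\|_\nu .
\end{align*}
If $w_kw_l>0$, telescoping along the sites between $k$ and $l$ gives $\|h_k-h_l\|_\nu^2\le2\theta N\,D(f)$. Sum against $w_kw_l$, and add the diagonal contribution, which is at most $\gamma^2\kappa$.
\end{proof}

The next lemma is deterministic. For a probability $p$ on $\N_0$, write $p(F)=\sum_nF(n)p_n$, and let $\bar p$ be its mean.

\begin{Lem}\label{lem:stable}
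For each $\delta>0$ there is an integer $K$ such that, for every probability $p$ on $\N_0$ with $p(V)<\infty$,
\[
\big|p(g)-\Phi(\bar p)\big|\le\delta\big(1+p(V)\big)+K\sum_{i,j\le K}J_{ij}(p)^2 .
\]
\end{Lem}

\begin{proof}
Suppose that for each $K$ some $p^K$ violates the inequality. The left side is always at most $g^*\bar p\le\frac\delta2p(V)+C_\delta$, for a constant $C_\delta$. Hence $p^K(V)$ is bounded, and $J_{ij}(p^K)\to0$ for all $i,j$. As $V$ is superlinear, along a subsequence $p^K$ converges pointwise to a probability $p$, with $\bar p^K\to\bar p$ and $p^K(g)\to p(g)$.

The limit satisfies $J_{ij}(p)=0$ for all $i,j$. Summing over $j$ gives
\[
g(i+1)\,p_{i+1}=p(g)\,p_i,\qquad i\ge0 .
\]
Thus $p=\cP_\phi$ with $\phi=p(g)$, and so $\Phi(\bar p)=p(g)$. But $|p^K(g)-\Phi(\bar p^K)|>\delta$ for every $K$, which contradicts the continuity of $\Phi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:repl}]
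If $p$ is the histogram of $\eta_t$ in the window $(x,x+\theta)$, then $p(F)=A_\theta F(\rho^N_t)(x)$ for every $F$. Apply Lemma \ref{lem:stable} to $p$, take expectations, and integrate over $x$ and $t$. By Lemma \ref{lem:entropy}, the term $\delta(1+p(V))$ contributes at most $C\delta$. Also
\[
\int_0^T\sqrt{\theta N\,D(f_t)}\,dt\le\Big(\theta T\,N\int_0^TD(f_t)\,dt\Big)^{1/2}\le C\sqrt\theta .
\]
By Lemma \ref{lem:balance}, the expectation in Lemma \ref{lem:repl} is therefore at most
\[
C\delta+C'_\delta\Big(\frac1{\theta N}+\sqrt\theta\Big),
\]
where $C'_\delta$ does not depend on $N$ or $\theta$. Let $N\to\infty$, then $\theta\to0$, then $\delta\to0$.
\end{proof}

\section{Tightness}

Let $\cM$ be the space of finite nonnegative measures on $\T$, with the weak topology. We use a standard criterion \cite[Chapter 4, Proposition 1.7]{KL}. A sequence of $\cM$-valued processes is tight in $D([0,T],\cM)$ if its pairing with $G$ is tight in $D([0,T],\R)$ for every $G$ in a dense subset of $C(\T)$ containing $1$.

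\begin{Lem}\label{lem:tight}
The processes $t\mapsto\rho^N_t\,dx$ are tight in $D([0,T],\cM)$, and every limit point has continuous paths.
\end{Lem}

\begin{proof}
Let $G\in C^\infty(\T)$. In \eqref{mart}, the initial value is at most $\|G\|_\infty m_N$ in absolute value. The integral is Lipschitz in $t$, with constant $g^*\|\cA_NG\|_\infty m_N$. The martingale tends to $0$ uniformly, in probability, by \eqref{doob}. Since $\E_N[m_N]\le C$, the Arzel\`a--Ascoli theorem shows that $\la G,\rho^N_\cdot\ra$ is tight, with continuous limits.
\end{proof}

\section{Properties of limit measures}

\subsection{Absolute continuity}
Let $\pi$ be the limit in Step 1 of Section \ref{sec:proof}.

\begin{Lem}\label{lem:ac}
For each $t$, the measure $\pi_t$ is almost surely absolutely continuous.
\end{Lem}

\begin{proof}
By Fatou's lemma and Lemma \ref{lem:entropy}, $Y=\liminf_N\int_\T V(\rho^N_t)\,dx$ is almost surely finite. We have $r\le b+2V(r)/\log(1+b)$ for all $r\ge0$ and $b>0$. So, for every open $O\subset\T$,
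\[
\pi_t(O)\le\liminf_{N\to\infty}\int_O\rho^N_t\,dx\le b\,|O|+\frac{2Y}{\log(1+b)} .
\]
Cover a Lebesgue null set by open sets with $|O|\to0$, and then let $b\to\infty$.
\end{proof}

\subsection{Energy estimate}
This estimate is used only in Step 4, once $\rho$ is known to be deterministic.

\begin{Prop}\label{prop:energy}
The limit $\rho$ satisfies item (3) of Definition \ref{def}.
\end{Prop}

\begin{proof}
Let $u_k=\|h_k\|_\nu$, computed for $f=f_t$. The triangle inequality gives
\[
\sum_k(u_{k+1}-u_k)^2\le D(f_t).
\]
Take $G\in C^{0,1}([0,T]\times\T)$ and write $G^k=G(t,k/N)$. By \eqref{hnorm} and summation by parts,
\[
\E_N\la\partial_xG_t,g(\rho^N_t)\ra=\sum_k(G^k-G^{k-1})\,u_k^2=\sum_kG^k(u_k+u_{k+1})(u_k-u_{k+1}).
\]
The Schwarz inequality and Lemma \ref{lem:entropy} yield
\[
\Big|\E_N\int_0^T\la\partial_xG_t,g(\rho^N_t)\ra\,dt\Big|^2\le C\int_0^T\frac1N\sum_k\big\{(G^k)^2+(G^{k-1})^2\big\}u_k^2\,dt .
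\]
Since $G$ is uniformly continuous and $\E_N[m_N]\le C$, the last integral equals $2\E_N\int_0^T\la G_t^2,g(\rho_t^N)\ra\,dt+o(1)$. Applying \eqref{flux} to both sides, we obtain
\[
\Big|\int_0^T\la\partial_xG_t,\Phi(\rho_t)\ra\,dt\Big|^2\le C\int_0^T\la G_t^2,\Phi(\rho_t)\ra\,dt .
\]
By the Riesz representation theorem, there is $\psi\in L^2(\Phi(\rho)\,dx\,dt)$ such that the integral on the left equals $-\int_0^T\la G_t,\psi_t\Phi(\rho_t)\ra\,dt$ for all $G$. As $\Phi(\rho)$ is integrable, $\partial_x\Phi(\rho):=\psi\,\Phi(\rho)$ belongs to $L^1$.
\end{proof}

\section{Uniqueness of weak solutions}\label{sec:unique}

\begin{Prop}\label{prop:unique}
Up to null sets, at most one nonnegative $\rho\in L^1([0,T]\times\T)$ satisfies \eqref{integrated}.
\end{Prop}

\begin{proof}
We derive one identity and use it twice. Let $z,v\in L^1([0,T]\times\T)$, and let $z_0\in L^1(\T)$ have mean zero. Suppose that, for each $G\in C^\infty(\T)$ and a.e.\ $t$,
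\[
\la G,z_t\ra=\la G,z_0\ra+\int_0^t\la\cA G,v_s\ra\,ds .
\]
Then $z_t$ has mean zero for a.e.\ $t$. Let $U_t$ be its periodic primitive with mean zero, so that $\|U_t\|_\infty\le\|z_t\|_1$. Take $G(x)=e^{-2\pi i\ell x}$ with $\ell\ne0$. The Fourier coefficient $\widehat{U_t}(\ell)=\widehat{z_t}(\ell)/(2\pi i\ell)$ then satisfies, for a.e.\ $t$,
\[
\widehat{U_t}(\ell)=\widehat{U_0}(\ell)+\int_0^t\big\{\pi i\ell\,\widehat{v_s}(\ell)-2\,\widehat{\alpha v_s}(\ell)\big\}\,ds .
\]
Let $K_n$ be the Fej\'er kernel. It is a nonnegative trigonometric polynomial with integral $1$ and nonnegative Fourier coefficients. The chain rule, applied to the finite sum $\la U_t,K_n*U_t\ra=\sum_\ell\widehat{K_n}(\ell)|\widehat{U_t}(\ell)|^2\ge0$, gives for a.e.\ $t$
\begin{equation}\label{Hminus}
\la U_t,K_n*U_t\ra+\int_0^t\la v_s,K_n*z_s\ra\,ds=\la U_0,K_n*U_0\ra-4\int_0^t\la\alpha v_s,K_n*U_s\ra\,ds .
\end{equation}

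{\it Solutions are square integrable.} Let $\rho\ge0$ satisfy \eqref{integrated}, and take $z=\rho-m$ and $v=\Phi(\rho)$. Since $\la1,\rho_t\ra=m$ for a.e.\ $t$, we have $\|U_t\|_\infty\le2m$ and $\|v_t\|_1\le g^*m$. Drop the first term of \eqref{Hminus} and let $t\uparrow T$ to get
\[
\int_0^T\la\Phi(\rho_s),K_n*\rho_s\ra\,ds\le4m^2+(1+8a)\,g^*m^2\,T .
\]
As $n\to\infty$, $K_n*\rho\to\rho$ in $L^1([0,T]\times\T)$, and hence a.e.\ along a subsequence. The integrand is nonnegative, so Fatou's lemma shows that $\rho\,\Phi(\rho)$ is integrable. Since $\Phi(\rho)\ge g_*\rho$, we conclude that $\rho\in L^2([0,T]\times\T)$.

\smallskip
{\it Two solutions agree.} Given solutions $\rho$ and $\tilde\rho$, take $z=\rho-\tilde\rho$ and $v=\Phi(\rho)-\Phi(\tilde\rho)$. Now $U_0=0$, the function $U$ is bounded, and $z,v\in L^2$. We may therefore let $n\to\infty$ in \eqref{Hminus}. By Lemma \ref{lem:Phi}, $vz\ge v^2/g^*$, so for a.e.\ $t$,
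\[
\|U_t\|_2^2\le\int_0^t\Big\{4a\,\|v_s\|_2\|U_s\|_2-\frac{\|v_s\|_2^2}{g^*}\Big\}\,ds\le4a^2g^*\int_0^t\|U_s\|_2^2\,ds .
\]
Gronwall's inequality gives $U=0$, and thus $\rho=\tilde\rho$ almost everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKL} O. Benois, C. Kipnis and C. Landim, Large deviations from the hydrodynamical limit of mean zero asymmetric zero range processes, {\it Stochastic Process. Appl.} {\bf 55} (1995), 65--89.

\bibitem{BC} H. Brezis and M. G. Crandall, Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$, {\it J. Math. Pures Appl.} {\bf 58} (1979), 153--163.

\bibitem{Brox} T. Brox, A one-dimensional diffusion process in a Wiener medium, {\it Ann. Probab.} {\bf 14} (1986), 1206--1218.

\bibitem{CPG} P. Cardoso, R. de Paula and P. Gon\c{c}alves, Derivation of the fractional porous medium equation from a microscopic dynamics, arXiv:2205.00812.

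\bibitem{Chen} L. H. Y. Chen, Poisson approximation for dependent trials, {\it Ann. Probab.} {\bf 3} (1975), 534--545.

\bibitem{FHSX} T. Funaki, M. Hoshino, S. Sethuraman and B. Xie, Asymptotics of PDE in random environment by paracontrolled calculus, {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 57} (2021), no. 3.

\bibitem{GJ} S. Grosskinsky and W. Jatuviriyapornchai, Derivation of mean-field equations for stochastic particle systems, {\it Stochastic Process. Appl.} {\bf 129} (2019), 1455--1475.

\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, {\it Comm. Math. Phys.} {\bf 118} (1988), 31--59.

\bibitem{HS} J. Hermon and J. Salez, Cutoff for the mean-field zero-range process with bounded monotone rates, arXiv:1811.03520.

\bibitem{HLS} M. Hudiani, C. Landim and S. Sethuraman, Singular diffusion limit of a tagged particle in zero range processes with Sinai-type random environment, arXiv:2502.17365.

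\bibitem{KL} C. Kipnis and C. Landim, {\it Scaling Limits of Interacting Particle Systems}, Springer, Berlin, 1999.

\bibitem{LPSX} C. Landim, C. G. Pacheco, S. Sethuraman and J. Xue, On hydrodynamic limits in Sinai-type random environments, arXiv:2006.00583 (2020). Our references are to this version. See also, by the same authors, On a nonlinear SPDE derived from a hydrodynamic limit in a Sinai-type random environment, {\it Ann. Appl. Probab.} {\bf 33} (2023), 200--237.

\bibitem{LSV} C. Landim, S. Sethuraman and S. R. S. Varadhan, Spectral gap for zero-range dynamics, {\it Ann. Probab.} {\bf 24} (1996), 1871--1902.

\bibitem{MMM} D. Marahrens, A. Menegaki and C. Mouhot, A consistency-stability approach to scaling limits of zero-range processes, arXiv:2412.16714.

\bibitem{PS} M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, {\it SIAM J. Math. Anal.} {\bf 28} (1997), 259--269.

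\bibitem{Sch} A. Schlichting, The exchange-driven growth model: basic properties and longtime behavior, arXiv:1811.05954.

\bibitem{Seignourel} P. Seignourel, Discrete schemes for processes in random media, {\it Probab. Theory Related Fields} {\bf 118} (2000), 293--322.

\bibitem{Sinai} Ya. G. Sinai, The limiting behavior of a one-dimensional random walk in a random medium, {\it Theory Probab. Appl.} {\bf 27} (1982), 256--268.

\end{thebibliography}

\end{document}
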